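# Formal canards and true canards of singularly perturbed systems, near an arbitrary turning point

Claude

*Autonomous unpublished manuscript*

## Introduction

In the forced van der Pol equation
$$\varepsilon v\frac{dv}{du}=(1-u^2)v+\alpha-u ,$$
a series $\hat\alpha=\sum a_k\varepsilon^k$ can be chosen so that no coefficient of the formal solution has a pole at $u=1$. This series diverges, and Matzinger [Mz] found the exact growth of the $a_k$. The formal solution is nevertheless the expansion of true solutions which stay bounded in a complex neighbourhood of $u=1$. These are the canards of [BCDD], also called overstable solutions. The example has a special feature: one condition appears at each order, and one parameter is available to meet it.

Consider now an arbitrary analytic slow–fast system
$$\varepsilon^\sigma y'=f(x,y,z,\varepsilon),\qquad z'=g(x,y,z,\varepsilon),\qquad y\in\mathbb C^n,\ z\in\mathbb C^m ,\tag{1}$$
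with $\sigma\ge1$ an integer, and a slow curve along which $\det\partial_yf$ has an isolated zero at $x=0$. Parameters are components of $z$ with zero derivative. Does a formal solution whose coefficients are regular at $x=0$ correspond to a true solution in a full neighbourhood of this point?

This is the general problem posed in [Mz, §1.3]. For linear second order equations it is the problem of the sufficiency of Matkowsky's condition [Mt]. The answer is known to be positive for certain scalar equations and, for systems, under transversality assumptions (see §1.3). In general the formal solution need be neither unique nor Gevrey. The conditions for regularity may also be degenerate, or outnumber the free constants, so that no implicit function theorem applies.

In Chapter 3 we show that the answer is always positive. **Every formal canard of (1) is the asymptotic expansion of a true canard**, whatever the dimensions and the order of the turning point (Theorem 1). We also prove a quantitative statement. There are constants $N$ and $\theta>0$ such that any holomorphic function $u$ near the slow curve which solves (1) with an error $\delta\le|\varepsilon|^N$ is shadowed, on a fixed disc, by an exact solution $w$:
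$$\|w-u\|\le\delta^{\theta}\qquad\text{(Theorem 2).}$$
Consequently, finitely many formal conditions decide whether canards exist, and canards along a single sequence $\varepsilon_j\to0$ imply canards in every direction of $\varepsilon$ (Theorem 3). If there are only finitely many formal canards, every true canard is exponentially close to one of them (Theorem 4).

Chapter 4 shows that the principle **fails as soon as there are two fast scales**. The system
$$\varepsilon y_1'=y_2,\qquad \varepsilon^2y_2'=xy_2-y_3,\qquad \varepsilon^2y_3'=xy_3-y_1+x$$
has a formal solution with polynomial coefficients. Yet for small $\varepsilon>0$ all its solutions are exponentially large on every real neighbourhood of $0$ (Theorem 5). With several fast scales, shadowing survives when the turning point affects only the slowest of them (Theorem 6).

The proof reduces (1) to one Gevrey equation in $m$ unknowns with values in a Banach space. Chapter 2 solves such equations up to exponentially small errors, with no rank hypothesis. The positive results are local in $x$, and their constants are not effective. We do not determine maximal domains of existence, as the scalar theory does by means of the relief.

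## 1. Definitions, elementary properties

### 1.1 Formal solution and true solution

We write $w=(y,z)$ and $D_r=\{|x|<r\}$, and $\|\cdot\|_r$ is the supremum norm on $D_r$. A **slow curve** is a function $w_0=(y_0,z_0)$, holomorphic at $0$, such that $f(x,w_0,0)=0$ and $z_0'=g(x,w_0,0)$. We fix one, and suppose that $f$ and $g$ are holomorphic near $(0,w_0(0),0)$. Our only hypothesis is
$$\det A(x)\not\equiv0,\qquad\text{where } A(x)=\partial_yf(x,w_0(x),0).\tag{H}$$
Fix $R>0$ such that the data are holomorphic near the graph of $w_0$ over $\overline{D_R}$, and $\det A(x)\ne0$ for $0<|x|\le R$. The **residual** of $u=(y,z)$ is
$$\mathcal R_\varepsilon u=\bigl(\varepsilon^\sigma y'-f(x,u,\varepsilon),\ z'-g(x,u,\varepsilon)\bigr).$$

**Definition 1.** A **formal canard** is a formal solution $\hat w=w_0+\sum_{k\ge1}w_k(x)\varepsilon^k$ of (1) whose coefficients are holomorphic at $0$. A **ramified** formal canard is a formal canard of the system obtained by putting $\varepsilon=t^q$ for some integer $q\geq1$.

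Where $A$ is invertible, the equations at order $k$ express $y_k$ in terms of $z_k$ and earlier coefficients, and give a linear differential equation for $z_k$. Two facts follow.

- The coefficients of a formal canard extend holomorphically to a neighbourhood of $\overline{D_R}$.
- On a simply connected domain where $A$ is invertible, a formal solution starting with $w_0$ is determined by the value of $\hat z$ at one point.

Replacing $w$ by $w-w_0$ preserves the form of (1) and the residuals. **In the proofs of Chapter 3 and §4.2 we therefore take $w_0=0$.**

### 1.2 Gevrey formal series

Let $E$ be a Banach space. A series $\sum a_k\varepsilon^k\in E[[\varepsilon]]$ is **Gevrey** if $\|a_k\|\le CB^kk!^{1/\sigma}$ for some $C,B$. In the variable $t=\varepsilon^{1/q}$, the integer $\sigma$ is replaced by $q\sigma$. A quantity is **exponentially small** if it is $O(e^{-\kappa/|\varepsilon|^\sigma})$ for some $\kappa>0$.

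The letter $S$ denotes an open sector with vertex $0$ and opening less than $\pi/\sigma$, whose radius we may decrease freely. We use the following classical facts [Ba, CRSS], applied if necessary on a slightly wider sector.

1. Every formal series is the asymptotic expansion of a holomorphic function on $S$ (Borel–Ritt).
2. A Gevrey series has a **sum**, that is, a holomorphic function on $S$ with $\|a(\varepsilon)-\sum_{k<N}a_k\varepsilon^k\|\le CB^NN!^{1/\sigma}|\varepsilon|^N$ for all $N$. Two sums differ by an exponentially small function.
3. Gevrey series and their sums are compatible with bounded linear maps, products, and substitution into holomorphic functions.

For real series on a sector symmetric about the real axis, these functions can be chosen real.

### 1.3 "Canard" solutions

The closest earlier results are the following.

**Theorem** (Fruchard–Schäfke [FS]). *For a real analytic scalar equation $\varepsilon u'=a(x)u+\varepsilon P(x,u,\varepsilon)$ with $xa(x)>0$ for real $x\neq0$, a formal canard exists if and only if a true one does.*

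The same paper treats linear second order equations, extending the theorems of Sibuya [Si] and Lin [Li] on Matkowsky's condition. Stenger [St] compared formal and true fundamental matrices of linear systems.

**Theorem** (Benoît–Fruchard–Schäfke–Wallet [BFSW]; another proof is in [Mz]). *A scalar equation with a turning point of order $p$ has canards if it depends on $p$ parameters which control, by a local diffeomorphism, the $(p-1)$-jet at the turning point of its right-hand side along the slow curve.*

Canalis-Durand, Ramis, Schäfke and Sibuya [CRSS] treat systems under a transversality condition of the same kind, and Benoît [Be] treats folded nodes in dimension three. For $m=0$ the formal canard is unique, and Theorem 1 is accessible by the methods of [CRSS, FS]. The new difficulty lies in slow variables and parameters subject to no transversality.

Several ideas are borrowed. The correction of an exponentially accurate solution by Gronwall's lemma comes from [CRSS], and iteration on shrinking domains from Neishtadt [Ne]. Gevrey estimates for slow manifolds are in [DK]. Division and Artin approximation in Gevrey rings were studied by Zurro [Zu], and Chapter 2 follows the pattern of Greenberg's theorem [Gr]. We need versions that are Banach-valued and valid modulo exponentially small terms, so we give full proofs.

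## 2. Systems of Gevrey equations

### 2.1 Preliminaries

Let $c=(c_1,\dots,c_m)$. We denote by $\mathcal G_m(E)$ the space of Gevrey series in $\varepsilon$ whose coefficients are bounded holomorphic $E$-valued functions of $c$ on a common neighbourhood of $0$. Put $\mathcal G_m=\mathcal G_m(\mathbb C)$. When $\Phi\in\mathcal G_m(E)$ is evaluated at complex numbers $(c,\varepsilon)$, a sum on $S$ is understood.

A series $\Phi=\sum\Phi_{\alpha,k}c^\alpha\varepsilon^k$ belongs to $\mathcal G_m(E)$ exactly when
$$\|\Phi\|_{a,\tau}=\sum\|\Phi_{\alpha,k}\|\,a^\alpha\tau^kk!^{-1/\sigma}$$
is finite for some positive $a_1,\dots,a_m,\tau$. These norms are submultiplicative, because $j!\,k!\le(j+k)!$. Hence a series of $\mathcal G_m$ with nonzero constant term is invertible. Also, substituting for $c$ Gevrey series in a root of $\varepsilon$, without constant term, gives a Gevrey series. Division by $\varepsilon$, when formally possible, preserves $\mathcal G_m$.

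**Lemma 1.** *Let $P\in\mathcal G_m$ be such that $P(0,\dots,0,c_m,0)$ has finite order $\mu$. Every $\Phi\in\mathcal G_m(E)$ can be written $\Phi=PX+Y$, with $X\in\mathcal G_m(E)$ and $Y\in\mathcal G_{m-1}(E)[c_m]$ of degree less than $\mu$.*

*Proof.* Write any series as $\Phi=\Phi_-+c_m^\mu\Phi_+$, with $\Phi_-$ of degree less than $\mu$ in $c_m$. Then $\|\Phi_+\|\le a_m^{-\mu}\|\Phi\|$.

The series $P_+$ is invertible, and $H=P_-/P_+$ vanishes when $c_1=\dots=c_{m-1}=\varepsilon=0$. Choose $a_m$ small, then the other radii so small that $\|H\|\le a_m^\mu/2$. The map $Z\mapsto(\Phi-HZ)_+$ is a contraction. For its fixed point, $\Phi-(c_m^\mu+H)Z$ has degree less than $\mu$. Take $X=Z/P_+$. ∎

Dividing $c_m^\mu$ by $P$ shows, as usual, that $P$ is a unit times a **Weierstrass polynomial**: a monic element of $\mathcal G_{m-1}[c_m]$ whose other coefficients vanish at the origin.

In particular $\mathcal G_0$ is a Henselian discrete valuation ring with residue field $\mathbb C$. By the Newton–Puiseux theorem, adjoining all roots of $\varepsilon$ to its fraction field gives an algebraically closed field $\mathbb K$. The elements of $\mathbb K$ of nonnegative valuation are Gevrey series in a root of $\varepsilon$.

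### 2.2 Triangular form of a prime ideal

For an ideal $\mathfrak p$ of $\mathcal G_m$, let $\mathfrak p(E)$ be the set of $\Phi\in\mathcal G_m(E)$ such that $\ell\circ\Phi\in\mathfrak p$ for every continuous linear form $\ell$ on $E$.

**Lemma 2.** *Let $\mathfrak p$ be a prime ideal of $\mathcal G_m$ with $\varepsilon\notin\mathfrak p$. After a real linear change of $c$, there exist $d\le m$, a series $\Delta\in\mathcal G_m\setminus\mathfrak p$, and polynomials $P_i,Q_i\in\mathfrak p\cap\mathcal G_{i-1}[c_i]$ for $d<i\le m$, such that:*

*(a) $\mathfrak p\cap\mathcal G_d=0$, and each $P_i$ is a Weierstrass polynomial;*

*(b) $\partial Q_i/\partial c_i\notin\mathfrak p$;*

*(c) for every $E$ and every $\Phi\in\mathfrak p(E)$, we have $\Delta\Phi=\sum_{i>d}Q_iX_i$ with $X_i\in\mathcal G_m(E)$.*

*If $\mathfrak p$ is stable under conjugation of coefficients, the $Q_i$ can be chosen real.*

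*Proof.* We use induction on $m$. If $\mathfrak p=0$, which is forced when $m=0$, take $d=m$ and $\Delta=1$.

Otherwise $\mathfrak p$ contains a series not divisible by $\varepsilon$. After a real linear change of $c$, it therefore contains a Weierstrass polynomial $P_m$, of some degree $\mu\ge1$. Put $\mathfrak p'=\mathfrak p\cap\mathcal G_{m-1}$.

Among the elements of $\mathfrak p\cap\mathcal G_{m-1}[c_m]$ whose leading coefficient $q$ is not in $\mathfrak p'$, choose one, $Q_m$, of least degree $\nu$. Then $1\le\nu\le\mu$. In the real case, replace $Q_m$ by its real or its imaginary part; one of the two has the same properties.

By minimality, an element of $\mathfrak p\cap\mathcal G_{m-1}[c_m]$ of degree less than $\nu$ has all its coefficients in $\mathfrak p'$. The leading coefficient of $\partial Q_m/\partial c_m$ is $\nu q\notin\mathfrak p'$, which gives (b) for $i=m$.

Let $\Phi\in\mathfrak p(E)$, and write $\Phi=P_mX+Y$ by Lemma 1. Polynomial division gives
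$$q^\mu Y=Q_mX'+Y',\qquad q^\mu P_m=Q_mX''+Y'',$$
with $Y'$ and $Y''$ of degree less than $\nu$. Since $Y'\in\mathfrak p(E)$ and $Y''\in\mathfrak p$, their coefficients lie in $\mathfrak p'(E)$ and $\mathfrak p'$ respectively.

Apply the induction hypothesis to $\mathfrak p'$. It changes only $c_1,\dots,c_{m-1}$, and provides $d$, a series $\Delta'$, and the remaining $P_i,Q_i$. Then (c) holds with $\Delta=q^\mu\Delta'$. ∎

### 2.3 Existence of zeros

**Lemma 3.** *Let $\mathfrak p$ be a prime ideal of $\mathcal G_m$ with $\varepsilon\notin\mathfrak p$, and let $G\notin\mathfrak p$. There is $\gamma\in\mathbb K^m$, of positive valuation, at which every element of $\mathfrak p$ vanishes and $G$ does not.*

*Proof.* By (a) and Lemma 1, the domain $\mathcal G_m/\mathfrak p$ is a finite extension of $\mathcal G_d$. So $G$ divides, modulo $\mathfrak p$, some nonzero $G_0\in\mathcal G_d$. Choose $\lambda\in\mathbb C^d$ with $G_0(\lambda\varepsilon,\varepsilon)\ne0$.

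Since $\mathbb K$ is algebraically closed, the substitution of $\lambda\varepsilon$ extends from $\mathcal G_d$ to a homomorphism $\chi:\mathcal G_m/\mathfrak p\to\mathbb K$. We have $\chi(G)\neq0$. Put $\gamma_i=\chi(c_i)$.

Suppose that on $\mathcal G_{i-1}$, where $i>d$, the map $\chi$ is substitution of $\gamma_1,\dots,\gamma_{i-1}$, and that these have positive valuation. Then $\gamma_i$ is a root of the Weierstrass polynomial $P_i(\gamma_1,\dots,\gamma_{i-1},\cdot)$, so it too has positive valuation. Division by $P_i$ shows that $\chi$ is substitution on $\mathcal G_i$. The result follows by induction. ∎

The next two lemmas use Newton's method in this form. Suppose that $4M|F(a)|\le|F'(a)|^2\neq0$, and that $|F''|\le M$ on the disc
$$|t-a|\le2|F(a)/F'(a)|.\tag{2}$$
Then $t\mapsto t-F(t)/F'(a)$ is a contraction of this disc, and its iterates from $a$ converge to a zero of $F$. The zero is real if $F$ and $a$ are.

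**Lemma 4.** *Let $\Phi\in\mathcal G_m(E)$ and $\hat c\in\varepsilon\mathbb C[[\varepsilon]]^m$ satisfy $\Phi(\hat c,\varepsilon)=0$.*

*(i) There is a holomorphic function $c\sim\hat c$ on $S$ such that $\Phi(c(\varepsilon),\varepsilon)$ is exponentially small. It can be chosen real if $\hat c$ is real and $S$ is symmetric.*

*(ii) For every $K$ there is a Gevrey series $\tilde c\equiv\hat c\pmod{\varepsilon^K}$ with $\Phi(\tilde c,\varepsilon)=0$.*

*Proof.* Apply Lemma 2 to $\mathfrak p=\{\Psi:\Psi(\hat c,\varepsilon)=0\}$. We have $\Phi\in\mathfrak p(E)$.

(i) Choose holomorphic functions $a_i\sim\hat c_i$, and put $c_i=a_i$ for $i\le d$. For $i=d+1,\dots,m$ in turn, consider $F(t)=Q_i(c_1(\varepsilon),\dots,c_{i-1}(\varepsilon),t,\varepsilon)$. The function $F(a_i)$ is flat, while $F'(a_i)$ has a nonzero expansion by (b). Newton's method gives a zero $c_i(\varepsilon)\sim\hat c_i$, holomorphic in $\varepsilon$.

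By (c), the product $\Delta\Phi$ is exponentially small at $(c(\varepsilon),\varepsilon)$. There $\Delta$ has a nonzero expansion, so $\Phi$ is exponentially small.

(ii) For $i\le d$, let $\tilde c_i$ be the truncation of $\hat c_i$ at a large order $M$. By (b) and Hensel's lemma in $\mathbb C[[\varepsilon]]$, the equations $Q_i=0$ have, in turn, roots $\tilde c_i\equiv\hat c_i\pmod{\varepsilon^{M-M_0}}$, with $M_0$ independent of $M$. Each is a root of a nonzero polynomial over $\mathcal G_0$, hence is Gevrey. For large $M$ we have $\Delta(\tilde c,\varepsilon)\ne0$, and (c) concludes the proof. ∎

We now turn to sequences. Let $(c^j,\varepsilon_j)\to0$ with $\varepsilon_j\in S$, and let $\delta_j$ satisfy
$$e^{-1/|\varepsilon_j|^\sigma}\le\delta_j\le|\varepsilon_j|^{N_j},\qquad N_j\to\infty.\tag{3}$$
Fix a free ultrafilter on $\mathbb N$, to which "almost all $j$" will refer. Call a sequence $(t_j)$ **negligible** if $|t_j|\le\delta_j^\theta$ for some $\theta>0$ and almost all $j$. For $\delta_j=e^{-1/|\varepsilon_j|^\sigma}$ we call it **exponentially small**.

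Negligible sequences form a prime ideal in the ring of bounded sequences: if $|s_jt_j|\le\delta_j^\theta$, one of the two factors is at most $\delta_j^{\theta/2}$ for almost all $j$. By (3), this ideal contains the exponentially small sequences and does not contain $(\varepsilon_j)$. Therefore
$$\mathfrak p=\{\Psi\in\mathcal G_m:\ \Psi(c^j,\varepsilon_j)\text{ is negligible}\}\tag{4}$$
is independent of the choice of sums, is prime, and does not contain $\varepsilon$.

**Lemma 5.** *There are points $\tilde c^j$, with $\tilde c^j-c^j$ negligible, such that $\|\Phi(\tilde c^j,\varepsilon_j)\|$ is exponentially small for every $\Phi\in\mathfrak p(E)$. They can be chosen real if the $c^j$ and $\varepsilon_j$ are real.*

*Proof.* Apply Lemma 2, and keep the first $d$ coordinates of $c^j$. For $i=d+1,\dots,m$ in turn, put $F_j(t)=Q_i(\tilde c^j_1,\dots,\tilde c^j_{i-1},t,\varepsilon_j)$.

Sums are Lipschitz in $c$. So $F_j(c_i^j)$ is negligible and, by (b), $F_j'(c_i^j)$ is not. For some $\theta>0$ and almost all $j$ we thus have $|F_j(c_i^j)|\le\delta_j^\theta$ and $|F'_j(c_i^j)|>\delta_j^{\theta/4}$. Newton's method gives a zero $\tilde c_i^j$, at a negligible distance from $c_i^j$ by (2).

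By (c), $|\Delta|\,\|\Phi\|$ is exponentially small at $(\tilde c^j,\varepsilon_j)$. The first factor is not negligible, hence not exponentially small. So the second is exponentially small. In the real case $\mathfrak p$ is stable under conjugation, and the whole construction is real. ∎

## 3. Existence of solutions near a turning point

### 3.1 A family of solutions "far" from 0

Put $\rho=R/2$ and $x=\rho e^\xi$. We work on the rectangles
$$U_s=\Bigl\{\xi:\ |\operatorname{Re}\xi|<\tfrac{1+s}4,\ \ |\operatorname{Im}\xi|<\pi+\tfrac{1+s}4\Bigr\},\qquad0\le s\le1,$$
with supremum norms $\|\cdot\|_{(s)}$. They cover annuli around the turning point, and functions on them need not be single-valued in $x$. Let $x_*=\rho$ be the point $\xi=0$. Cauchy's estimate gives
$$\|v'\|_{(s)}\le K_0h^{-1}\|v\|_{(s+h)}.\tag{5}$$

The matrix $A$ is invertible over $\overline{U_1}$. So, for small $y,z,p,\varepsilon$, the equation $f(x,y,z,\varepsilon)=p$ is equivalent to $y=\varphi(x,z,p,\varepsilon)$, with $\varphi$ holomorphic. For a function $p$ holomorphic on $U_s$, consider the regular problem
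$$y=\varphi(x,z,p(x),\varepsilon),\qquad z'=g(x,y,z,\varepsilon),\qquad z(x_*)=c.\tag{6}$$

We integrate along segments issuing from $\xi=0$ and use Gronwall's lemma. This gives $\beta,b>0$, independent of $s$, such that for $\|p\|_{(s)},|c|,|\varepsilon|\le\beta$ problem (6) has a solution $\mathcal S(p,c,\varepsilon)$ on $U_s$, bounded by $b$. The solution is holomorphic in its data and Lipschitz in $p$, and $\mathcal S(0,0,0)=0$.

**Lemma 6.** *There is a formal solution $V(x,c,\varepsilon)$ of (1), belonging to $\mathcal G_m\bigl(H^\infty(U_{1/2})^{n+m}\bigr)$, whose $z$-component at $x_*$ is $c$, and such that $V(x,0,0)=0$.*

*Proof.* Put $V^0=0$ and $V^{j+1}=\mathcal S(\varepsilon^\sigma(y^j)',c,\varepsilon)$, where $y^j$ is the $y$-component of $V^j$. Choose $\lambda>0$ with $\lambda\le\beta^\sigma$ and $2K_0b\lambda\le\beta$.

Fix $k\ge1$, and suppose that $|c|<\beta$ and $|\varepsilon|^\sigma<\lambda/k$. By (5) with $h=1/(2k)$ and induction, $V^j$ is defined and bounded by $b$ on $U_{1-j/(2k)}$ for $j\le k$. Thus $V^k$ is holomorphic and bounded by $b$ on
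$$U_{1/2}\times\{|c|<\beta\}\times\{|\varepsilon|^\sigma<\lambda/k\}.$$

The Lipschitz property gives $V^{j+1}-V^j=O(\varepsilon^{\sigma j})$ for each $j$. So the Taylor series in $\varepsilon$ of the $V^k$ converge to a formal solution $V$, with $V\equiv V^k\pmod{\varepsilon^{\sigma k}}$.

To estimate the coefficient of $\varepsilon^l$, take $k=\lfloor l/\sigma\rfloor+1$. Cauchy's inequality bounds this coefficient by
$$b\bigl((l+1)/\lambda\bigr)^{l/\sigma}\le b\,(e/\lambda)^{l/\sigma}\,l!^{1/\sigma}.\qquad∎$$

**Lemma 7.** *There are $b_1,K,\kappa>0$ with the following property. Let $0<|\varepsilon|<b_1$, and let $u,\tilde u$ be holomorphic and bounded by $b_1$ on $U_{1/4}$. Suppose that their residuals, and the difference of their $z$-components at $x_*$, are at most $\delta$. Then*
$$\|u-\tilde u\|_{(0)}\le K\delta+e^{-\kappa/|\varepsilon|^\sigma}.$$

*Proof.* Put $p=f(x,u,\varepsilon)$ and $\tilde p=f(x,\tilde u,\varepsilon)$. For small $b_1$, the functions $u$ and $\tilde u$ satisfy the first equation of (6) exactly and the second up to $\delta$. Moreover $p-\tilde p=\varepsilon^\sigma(y-\tilde y)'+O(\delta)$. Gronwall's lemma on $U_s$, followed by (5), gives
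$$\|u-\tilde u\|_{(s)}\le K_1\delta+K_2|\varepsilon|^\sigma h^{-1}\|u-\tilde u\|_{(s+h)}\qquad(s+h\le\tfrac14).$$
Take $h=2K_2|\varepsilon|^\sigma$ and apply this inequality $\lfloor1/(4h)\rfloor$ times. ∎

### 3.2 In a neighbourhood of 0

We return to the turning point by means of the integral
$$\mathcal Cv(x)=\frac1{2\pi i}\int\frac{v(s)}{s-x}\,ds,\qquad s=\rho e^{i\phi},\quad-\pi\le\phi\le\pi .$$
The operator $\mathcal C$ is bounded from $H^\infty(U_0)$ to $H^\infty(D_{3\rho/4})$, and it reproduces functions holomorphic on $D_R$. Put $E=H^\infty(D_{R/4})^{n+m}$ and
$$W=\mathcal CV,\qquad\Phi=\mathcal R_\varepsilon W\in\mathcal G_m(E).\tag{7}$$
A sum of $V$ on $S$ defines sums of $W$ and $\Phi$ by the same formulas. All these objects are real when the system is real and $S$ is symmetric. The equation $\Phi=0$ contains the whole obstruction to crossing the turning point.

**Lemma 8.**

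*(i) If $\hat w$ is a formal canard and $\hat c=\hat z(x_*)$, then $W(\hat c,\varepsilon)=\hat w$ and $\Phi(\hat c,\varepsilon)=0$.*

*(ii) If $\gamma\in\mathbb K^m$ has positive valuation and $\Phi(\gamma,\varepsilon)=0$, then $W(\gamma,\varepsilon)$ is a ramified formal canard, Gevrey on $D_{R/4}$.*

*(iii) Let $u=(y,z)$ be holomorphic on $D_R$, with residual at most $\delta$, and put $c=z(x_*)$. If $\|u\|_R$ and $\varepsilon\in S$ are small enough, then, for constants $K,\kappa>0$ independent of $u$ and $\varepsilon$,*
$$\|u-W(c,\varepsilon)\|_{3\rho/4}+\|\Phi(c,\varepsilon)\|\le K\bigl(\delta+e^{-\kappa/|\varepsilon|^\sigma}\bigr).$$

*Proof.* (i) By the uniqueness noted in §1.1, $V(\hat c,\varepsilon)=\hat w$ on $U_{1/2}$. Apply $\mathcal C$.

(ii) This follows from (7) and $W(0,0)=0$.

(iii) The sum $V(c,\varepsilon)$ has an exponentially small residual on $U_{1/4}$, and its $z$-component at $x_*$ is exponentially close to $c$. Compare it with $u$ by Lemma 7, and apply $\mathcal C$. The bound for $\Phi$ follows, since Cauchy's estimate makes the residual Lipschitz from $D_{3\rho/4}$ to $D_{R/4}$. ∎

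**Lemma 9.** *Given $r_0\in(0,R]$ and $\kappa>0$, there are $r,\eta>0$ with the following property. Suppose that $0<|\varepsilon|<\eta$, $\|u\|_{r_0}<\eta$ and $\delta=\|\mathcal R_\varepsilon u\|_{r_0}\le e^{-\kappa/|\varepsilon|^\sigma}$. Then the solution of (1) with $w(0)=u(0)$ is holomorphic on $D_r$, and $\|w-u\|_r\le\delta^{1/2}$.*

*Proof.* Let $L\ge1$ be a Lipschitz constant for $(f,g)$ near the slow curve. Along each ray, as long as $w$ stays in that neighbourhood, Gronwall's lemma gives $|w-u|\le\delta e^{L|x|/|\varepsilon|^\sigma}$. For $|x|<r=\min(r_0,\kappa/(2L))$ this is at most $\delta^{1/2}$. So, for small $\eta$, the solution never leaves the neighbourhood. ∎

### 3.3 Existence of true solutions up to $x=0$

**Theorem 1.** *Assume (H), and let $\hat w$ be a formal canard of (1). For every sector $S$ of opening less than $\pi/\sigma$ and small enough radius, there are $r>0$ and a holomorphic solution $w$ of (1) on $D_r\times S$ such that*
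$$w(x,\varepsilon)\sim\hat w(x,\varepsilon)\quad\text{uniformly for }x\in D_r .$$
*If the system and $\hat w$ are real and $S$ is symmetric, $w$ can be chosen real. Moreover, for every $K$ there is a formal canard congruent to $\hat w$ modulo $\varepsilon^K$ which is Gevrey on $D_{R/4}$.*

*Proof.* By Lemma 8(i), $\hat c=\hat z(x_*)$ is a formal zero of $\Phi$. Take $c(\varepsilon)$ from Lemma 4(i). The function $u=W(c(\varepsilon),\varepsilon)$ is asymptotic to $\hat w$, and its residual is exponentially small.

By Lemma 9, the solution with $w(0,\varepsilon)=u(0,\varepsilon)$ exists on a fixed disc and is exponentially close to $u$. It is holomorphic in $\varepsilon$, and real in the real case. The last assertion follows from Lemma 4(ii), by taking $W(\tilde c,\varepsilon)$. ∎

The next theorem does not assume that a formal canard exists.

**Theorem 2.** *Assume (H). There are $r,\eta,\theta>0$ and an integer $N\geq1$ with the following property. Let $0<|\varepsilon|<\eta$, and let $u$ be holomorphic on $D_R$, with*
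$$\|u-w_0\|_R<\eta,\qquad\delta:=\|\mathcal R_\varepsilon u\|_R\le|\varepsilon|^N .$$
*Then (1) has an exact solution $w$, holomorphic on $D_r$, such that $\|w-u\|_r\le\delta^\theta$. If the system, $w_0$, $u$ and $\varepsilon$ are real, $w$ can be chosen real.*

*Proof.* Suppose not. For each large $j$ there is then a counterexample $(u_j,\varepsilon_j,\delta_j)$ with $r=\eta=\theta=1/j$ and $N=j$.

If $\delta_j\le e^{-1/|\varepsilon_j|^\sigma}$ for infinitely many $j$, Lemma 9 gives a contradiction. So we may assume (3). After extraction we may also assume that all the $\varepsilon_j$ lie in one sector $S$.

Let $c^j$ be the $z$-component of $u_j(x_*)$. By Lemma 8(iii), the sequences $\|u_j-W(c^j,\varepsilon_j)\|_{R/4}$ and $\|\Phi(c^j,\varepsilon_j)\|$ are negligible. Hence $\Phi\in\mathfrak p(E)$, where $\mathfrak p$ is the ideal (4).

Lemma 5 provides points $\tilde c^j$ such that $\tilde u_j=W(\tilde c^j,\varepsilon_j)$ is at a negligible distance from $u_j$ and has an exponentially small residual. By Lemma 9, for almost all $j$ there is an exact solution $w_j$ exponentially close to $\tilde u_j$, on a disc $D_r$ independent of $j$.

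Thus $\|w_j-u_j\|_r\le\delta_j^\theta$ for some $\theta>0$ and almost all $j$. This contradicts the choice of $u_j$ once $1/j<\min(r,\theta)$. The same argument, applied to real counterexamples, proves the real statement. ∎

*Remark.* The exponent $\theta$ must depend on the system. For $\varepsilon y'=xy+z^k$, $z'=0$, the constant function $(0,a)$ has residual $|a|^k$. For $\varepsilon>0$, integration against $e^{-x^2/(2\varepsilon)}$ shows that a solution bounded on a fixed disc has $z$ exponentially small. Hence $\theta\le1/k$.

### 3.4 Consequences for canards

**Theorem 3.** *Assume (H), and let $N$ be as in Theorem 2. The following statements are equivalent.*

1. *There is a ramified formal canard.*
2. *There is a Gevrey ramified formal canard.*
3. *For every sector $S$ of opening less than $\pi/\sigma$ and small radius, there is a holomorphic solution on some $D_r\times S$ which tends uniformly to $w_0$ as $\varepsilon\to0$.*
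4. *For some $r>0$ and some sequence of nonzero $\varepsilon_j\to0$, there are solutions on $D_r$ which tend uniformly to $w_0$.*
5. *Some polynomial in a root of $\varepsilon$, with constant term $w_0$ and coefficients holomorphic near $\overline{D_R}$, has residual $o(\varepsilon^N)$ on $D_R$.*

*Proof.* The implications $2\Rightarrow1$ and $3\Rightarrow4$ are trivial, and $1\Rightarrow5$ follows by truncation. Theorem 1, applied in the variable $t=\varepsilon^{1/q}$, gives $1\Rightarrow3$. Theorem 2 gives $5\Rightarrow4$.

Assume 4. Decrease $R$ so that $R\le r$, and extract a subsequence lying in one sector. Let $c^j$ be the $z$-components of the solutions at $x_*$, and form the ideal (4) with $\delta_j=e^{-1/|\varepsilon_j|^\sigma}$. Lemma 8(iii) shows that $\Phi\in\mathfrak p(E)$. Lemma 3, with $G=1$, gives a zero $\gamma\in\mathbb K^m$ of $\Phi$. Then Lemma 8(ii) gives 2. ∎

Ramification cannot be avoided, as the system $\varepsilon y'=xy+z^2-\varepsilon$, $z'=0$ shows.

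The next result extends the exponential closeness of canard values, known from [BFSW] in the transversal scalar case.

**Theorem 4.** *Assume (H), and suppose that there are only finitely many ramified formal canards $\hat w^1,\dots,\hat w^s$. They are then Gevrey on $D_{R/4}$; let $w^1,\dots,w^s$ be their sums on $S$. There are $\eta,\kappa>0$ such that, for $\varepsilon\in S$ with $|\varepsilon|<\eta$, every solution $u$ on $D_R$ with $\|u-w_0\|_R<\eta$ satisfies*
$$\min_l\|u-w^l(\cdot,\varepsilon)\|_{R/4}\le e^{-\kappa/|\varepsilon|^\sigma}.$$

*Proof.* After a ramification, the $\hat w^l$ are series in $\varepsilon$. Since they are finite in number, the last assertion of Theorem 1 shows that they are Gevrey.

Suppose that $(u_j,\varepsilon_j)$ is a counterexample for $\eta=\kappa=1/j$. Form $c^j$ and $\mathfrak p$ as in the preceding proof, so that $\Phi\in\mathfrak p(E)$.

We claim that $W-\hat w^l\in\mathfrak p(E)$ for some $l$. Otherwise there are linear forms $\ell_l$ such that
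$$G=\prod_l\ell_l\circ(W-\hat w^l)\notin\mathfrak p .$$
Lemmas 3 and 8(ii) would then give a ramified formal canard $W(\gamma,\varepsilon)$ different from all the $\hat w^l$.

For this $l$, Lemma 5 shows that $W(c^j,\varepsilon_j)-w^l(\varepsilon_j)$ is exponentially small, since here $\tilde c^j-c^j$ is. By Lemma 8(iii), so is $u_j-w^l(\varepsilon_j)$. This is a contradiction. ∎

## 4. Systems with several fast scales

We now allow each fast variable its own exponent:
$$\varepsilon^{\sigma_i}y_i'=f_i(x,y,z,\varepsilon),\qquad z'=g(x,y,z,\varepsilon),\qquad\sigma:=\min_i\sigma_i\ge1.\tag{8}$$
Slow curves, residuals, formal canards and hypothesis (H) are defined as before.

### 4.1 A formal canard which is not a canard

For integers $0<\alpha<\beta$, consider
$$\varepsilon^\alpha y_1'=y_2,\qquad\varepsilon^\beta y_2'=xy_2-y_3,\qquad\varepsilon^\beta y_3'=xy_3-y_1+x.\tag{9}$$
The slow curve is $(x,0,0)$. The Jacobian determinant of the right-hand side equals $1$, so (H) holds. The block of the two fastest variables, however, has determinant $x^2$.

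**Theorem 5.** *System (9) has a formal solution whose coefficients are real polynomials in $x$. Nevertheless, for every $r>0$ and all small enough $\varepsilon>0$, every solution satisfies*
$$\max_{1\le i\le3}\ \max_{-r\le x\le r}|y_i(x)|>\exp\Bigl(\frac{r^2}{8\varepsilon^\beta}\Bigr).$$

*Proof.* Put $\nu=\varepsilon^\alpha$, $\hbar=\varepsilon^\beta$ and $B=x-\hbar\,d/dx$. The system reads
$$y_2=\nu y_1',\qquad y_3=By_2,\qquad y_1-x=By_3 .$$
The Hermite polynomials $H_k=B^k1$ satisfy $H_k'=kH_{k-1}$, so $B^2H_k'=kH_{k+1}$. In this basis, $y_1-\nu B^2y_1'=x$ becomes Euler's equation. It has the formal solution
$$\hat y_1=\sum_{k\ge1}(k-1)!\,\nu^{k-1}H_k ,$$
and this gives the first assertion.

The polynomials $e_k=H_k/\sqrt{k!\,\hbar^k}$ are orthonormal for the density $\varrho=(2\pi\hbar)^{-1/2}e^{-x^2/(2\hbar)}$. They satisfy
$$Be_k=\sqrt{(k+1)\hbar}\;e_{k+1},\qquad\hbar e_k'=\sqrt{k\hbar}\;e_{k-1},\qquad|e_k(x)|\le2e^{x^2/(4\hbar)}\quad(x\in\mathbb R).$$
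The last bound is Cramér's inequality [AS, 22.14.17]. Put $\langle F,G\rangle=\int_{-r}^rFG\varrho\,dx$. Integration by parts gives
$$\langle BF,G\rangle=\langle F,\hbar G'\rangle-\bigl[\hbar FG\varrho\bigr]_{-r}^r .$$

Let $M$ be the maximum in the statement, and put $\omega=(1+M)e^{-r^2/(4\hbar)}$ and $a_k=\langle y_1,e_k\rangle$. When one of $F,G$ is $e_k$ and the other is some $y_i$, the bracket is $O(\omega)$, uniformly in $k$. The three equations therefore give, with $e_{-1}=0$,
$$\begin{aligned}
\langle y_2,e_k\rangle&=\frac\nu\hbar\Bigl(\sqrt{(k+1)\hbar}\;a_{k+1}+O(\omega)\Bigr),\\
\langle y_3,e_k\rangle&=\sqrt{k\hbar}\,\langle y_2,e_{k-1}\rangle+O(\omega),\\
a_k-\langle x,e_k\rangle&=\sqrt{k\hbar}\,\langle y_3,e_{k-1}\rangle+O(\omega).
\end{aligned}$$

By orthogonality and Cramér's inequality, $\langle x,e_k\rangle$ equals $\sqrt\hbar+O(\omega)$ for $k=1$, and is $O(\omega)$ otherwise. Hence
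$$a_1=\sqrt\hbar+O(\omega),\qquad a_{k+1}=\nu k\sqrt{(k+1)\hbar}\;a_k+O(\omega/\hbar)\quad\Bigl(1\le k\le\frac1\hbar-1\Bigr).\tag{10}$$

The solution of the exact recurrence starting from $1$ is
$$\pi_{k+1}=k!\sqrt{(k+1)!}\,\bigl(\nu\sqrt\hbar\bigr)^k\ \ge\ \bigl(k!/T^k\bigr)^{3/2},\qquad T=(\nu^2\hbar)^{-1/3}.$$
In particular $\sum_k1/\pi_{k+1}\le e^{3T/2}$. The hypothesis $\alpha<\beta$ enters through
$$\hbar T=(\hbar/\nu)^{2/3}\longrightarrow0 .$$

Suppose that $M\le e^{r^2/(8\hbar)}$. Dividing (10) by $\pi_{k+1}$ and summing, we find, for $k\le1/\hbar-1$,
$$\frac{a_{k+1}}{\pi_{k+1}}=\sqrt\hbar+O\Bigl(\hbar^{-1}e^{-r^2/(8\hbar)+3T/2}\Bigr).$$
For small $\varepsilon$ this gives $|a_{k+1}|\ge\frac12\sqrt\hbar\,\pi_{k+1}$.

Take $k=\lfloor1/\hbar\rfloor-1$. Then $\pi_{k+1}\ge(k/(eT))^{3k/2}$ and $k/T\to\infty$, so $\hbar\log|a_{k+1}|\to+\infty$. But the Cauchy–Schwarz inequality gives $|a_{k+1}|\le M\le e^{r^2/(8\hbar)}$. This is a contradiction. ∎

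Multiplying the first equation of (9) by $\varepsilon^{\beta-\alpha}$ gives a system of the form (1) with $\det A\equiv0$. So (H) cannot be omitted from Theorems 1–3 either.

### 4.2 A turning point of the slowest fast scale

The failure above comes from a turning point in a scale faster than $\varepsilon^\sigma$. We exclude this by the following hypothesis, which is empty when there is only one fast scale.

**(H′)** For every $s>\sigma$, the principal minor of $A(0)$ on the indices $\{i:\sigma_i\ge s\}$ is nonzero. The empty minor is $1$.

**Theorem 6.** *Under (H) and (H′), Theorem 2 holds for system (8). In particular, every formal canard is the uniform asymptotic expansion, on a fixed disc, of a family of true solutions indexed by all small $\varepsilon\neq0$.*

Holomorphy of this family in $\varepsilon$ is not asserted.

*Proof.* Lemmas 6–8 and their proofs remain valid when $\varepsilon^\sigma y'$ is replaced by $\operatorname{diag}(\varepsilon^{\sigma_i})y'$, since this matrix is $\varepsilon^\sigma$ times a polynomial in $\varepsilon$. The proof of Theorem 2 then needs only a substitute for Lemma 9. This is the case $s=\sigma$ of the following statement, where $s$ is one of the $\sigma_i$.

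$(*_s)$ *Given $r_0,\kappa>0$, there are $r,\eta,\theta>0$ such that, if $0<|\varepsilon|<\eta$, $\|u\|_{r_0}<\eta$ and $\delta=\|\mathcal R_\varepsilon u\|_{r_0}\le e^{-\kappa/|\varepsilon|^s}$, then some solution on $D_r$ lies within $\delta^\theta$ of $u$.*

For the largest exponent, this is Gronwall's lemma as before. Let $s<s'$ be consecutive exponents, and assume $(*_{s'})$.

Write $w=(\zeta,v)$, where $v$ collects the variables with exponent at least $s'$. The system becomes
$$\Lambda_1\zeta'=F_1,\qquad\Lambda_2v'=F_2,\qquad\|\Lambda_1^{-1}\|\le|\varepsilon|^{-s},\quad\|\Lambda_2\|\le|\varepsilon|^{s'} .$$
By (H′), near the origin, $F_2(x,\zeta,v,\varepsilon)=p$ is equivalent to $v=\psi(x,\zeta,p,\varepsilon)$. Let $L\ge1$ be a Lipschitz constant in $(\zeta,p)$ for $\psi$ and for $F_1(x,\zeta,\psi,\varepsilon)$. Fix a small $r\le r_0$ with $8Lr\le\kappa$, so that $e^{2Lr/|\varepsilon|^s}\le\delta^{-1/4}$.

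Start from $u^0=u$ and $p^0=F_2(x,u,\varepsilon)$. Put $p^{k+1}=\Lambda_2(v^k)'$, and let $u^{k+1}$ solve
$$v=\psi(x,\zeta,p^{k+1},\varepsilon),\qquad\Lambda_1\zeta'=F_1,\qquad\zeta(0)=\zeta^0(0).$$
We use the weighted norms $|\phi|_t=\sup_{|x|<t}|\phi(x)|e^{-2L|x|/|\varepsilon|^s}$.

We have $|p^1-p^0|_r\le\delta$. Gronwall's lemma gives a constant $C$, independent of $\varepsilon$ and $t$, such that
$$|u^1-u^0|_r\le C\delta,\qquad|u^{k+1}-u^k|_t\le C\,|p^{k+1}-p^k|_t\quad(k\ge1).$$
Cauchy's estimate with $h=4C|\varepsilon|^{s'}$ gives, for small $\varepsilon$,
$$|p^{k+1}-p^k|_{t-h}\le\frac{|\varepsilon|^{s'}}h\,e^{2Lh/|\varepsilon|^s}\,|u^k-u^{k-1}|_t\le\frac1{2C}\,|u^k-u^{k-1}|_t .$$

By induction, on $D_{r-kh}$,
$$|p^{k+1}-p^k|\le2^{-k}\delta^{3/4},\qquad|u^{k+1}-u^k|\le2^{-k}C\delta^{3/4}.$$
These bounds also keep the iterates in the region where $\psi$ is defined and the Lipschitz estimates hold.

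For $k\ge1$, the only nonzero block of the residual of $u^k$ is $p^{k+1}-p^k$. Take $k=\lfloor r/(2h)\rfloor$. On $D_{r/2}$, the function $u^k$ is within $2C\delta^{3/4}$ of $u$, and its residual is at most $\delta^{3/4}e^{-\kappa'/|\varepsilon|^{s'}}$ for some $\kappa'>0$. Applying $(*_{s'})$ to $u^k$ proves $(*_s)$. Every step preserves reality.

Finally, realize a formal canard on $D_R$ by the Borel–Ritt theorem, on finitely many sectors covering all directions. The residual is flat, so the exact solutions that shadow this realization have the same expansion. ∎
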